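# QUANTUM ALGEBRAS AND LINEARIZABLE POISSON GROUPS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Quantum algebras are usually presented through deformed commutation relations, and it was noticed early that a nonlinear change of generators can sometimes undo the deformation [1]. Celeghini [2] built a physical programme on this observation. The new generators close a Lie algebra, their exponentials act on the quantum algebra and on its coproduct, and the Lie group keeps its rôle of relating reference frames. The programme assumes that such a change of generators exists. We determine exactly when it does.

Let $k$ be a field of characteristic zero. A *quantum algebra* is a topologically free Hopf algebra $U$ over $k[[h]]$ with $U/hU=U(g)$ for a Lie algebra $g$. A *deforming map* is an algebra isomorphism $U(g)[[h]]\to U$ that is the identity modulo $h$.

The known results give sufficient conditions. Deforming maps exist for semisimple $g$ [3], with explicit formulas for $sl_n$ [4], and for the Etingof–Kazhdan quantization of a quasitriangular Lie bialgebra [5]. The most general result we know is that of Enriquez and Halbout [6]: a coboundary Lie bialgebra has a quantization whose algebra is the enveloping algebra of a deformation of $g$. Some hypothesis is needed, since Brown, Gilmartin and Zhang [7] found a connected Hopf algebra with five generators that is not an enveloping algebra.

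There is a parallel classical question: can the Poisson bracket of the dual group $G^*$ be made linear by a change of coordinates? It can in the quasitriangular [8] and coboundary [9, 10] cases, but not for every Poisson group [11]. In [8] a deforming map is used to obtain a linearization. The opposite passage is the difficult one. Kontsevich's star product respects changes of coordinates, but, as Brochier remarks [12], it is not known to agree with the Hopf algebraic quantization. Brochier proved that the centre of the latter is the Poisson centre. We shall compare the deformation classes themselves.

Fix a Drinfeld associator $\Phi$ over $k$, and let $Q$ be Ševera's quantization functor [13]. It is given by universal formulas, so by a theorem of Enriquez and Etingof [14] *every* quantum algebra is isomorphic to $Q(\mathfrak g)$ for a Lie bialgebra
$$\mathfrak g=(g[[h]],\ \mu_h,\ h\delta_h),$$
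with bracket $\mu_h$ and cobracket $h\delta_h$. The same data define the Poisson algebra $O(\mathfrak g)$ of functions on the dual group. It is a deformation of the symmetric algebra $S(g)$ with its linear bracket. We shall prove the following.

**1)** For $g$ of any dimension, $Q(\mathfrak g)$ has a deforming map if and only if there is a Poisson isomorphism $S(g)[[h]]\to O(\mathfrak g)$ that is the identity modulo $h$.

**2)** For a finite dimensional Lie bialgebra $(g,\mu,\delta)$ the following are equivalent:

- (a) some quantization of it has a deforming map;
- (b) its canonical quantization $Q(g[[h]],\mu,h\delta)$ has a deforming map;
- (c) the Poisson structure of $G^*$ is formally linearizable at the identity.

In particular (b) does not depend on $\Phi$.

**3)** When a deforming map exists and $g$ is finite dimensional, real or complex, the Lie group acts on the quantum algebra and on all its tensor powers, and composite systems have symmetric observables that compose associatively. There is a five dimensional Lie bialgebra for which no quantization has a deforming map.

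**4)** For the phonon algebra $E_q(1,1)$ these observables can be chosen hermitian and with additive momentum. They close the algebra for every value of the Casimir, whereas those of [2] close it only on the acoustic branch.

The main results are 1) and 2). We first construct a map from Poisson derivations to quantum derivations. We then pass to a resolution in which the whole dependence on the deformation parameter is recorded by one derivation. All statements concern formal power series in that parameter.

## CLASSICAL AND QUANTUM DERIVATIONS

*Conventions.* Let $R$ be $k[[h]]$ or $k[[s,u]]$, with maximal ideal $\mathfrak m$. Modules are $\mathbb Z$-graded, and in each degree they consist of all power series with coefficients in a vector space. Tensor products are completed. Maps may have any degree, and Koszul signs are left implicit. Successive approximation gives the following principle.

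**(N)** A map that is bijective modulo $\mathfrak m$ is bijective. A chain map that is a quasi-isomorphism modulo $\mathfrak m$ is a quasi-isomorphism.

In this section $\mathfrak f$ is a differential graded (dg) Lie bialgebra over $R$ whose cobracket $\delta x=x'\otimes x''$ vanishes modulo $\mathfrak m$. A formula is *universal* if it is a series in the number of cobrackets, whose terms are composed of brackets, cobrackets and permutations, without traces. Such formulas converge, commute with morphisms, and can be transposed by reversing all arrows.

Both $Q(\mathfrak f)$ and $O(\mathfrak f)$ are the module $S(\mathfrak f)$ with universal operations. We identify $S(\mathfrak f)$ with $U(\mathfrak f)$ by symmetrization. A *biderivation* $\theta$ of $\mathfrak f$ is a derivation of the bracket that is also a coderivation of the cobracket; the differential $d$ is an example. Its Leibniz extension to $S(\mathfrak f)$ is compatible with all universal operations, and we denote it by $\theta_Q$ or $\theta_O$.

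We write $\operatorname{Der}Q$ for the complex of $R$-linear derivations of the product, and $\operatorname{Der}O$ for that of derivations of both product and bracket. The aim of this section is the following statement.

**Proposition.** *There is an $R$-linear chain map $\kappa:\operatorname{Der}O(\mathfrak f)\to\operatorname{Der}Q(\mathfrak f)$ such that*
$$\kappa(D)\,v\equiv Dv \pmod{\mathfrak m}\qquad (v\in\mathfrak f),\tag{1}$$
$$\kappa(\theta_O)=\theta_Q\qquad\text{for every biderivation }\theta.\tag{2}$$

*The Poisson algebra.* The operations of $O=O(\mathfrak f)$ are the transposes of those of Drinfeld's co-Poisson enveloping algebra [3, 14]. Thus $O$ is a commutative Poisson Hopf algebra, with the Campbell–Hausdorff coproduct $\Delta a=a_1\otimes a_2$, counit $\epsilon$ and antipode $\gamma$. The projection $p:O\to\mathfrak f$ on the linear part satisfies
$$p\{a,b\}=[pa,pb],\qquad \delta p=(p\otimes p)(\Delta-\Delta^{op}),\qquad a=\sum_{n\ge0}\frac1{n!}\,p(a_1)\cdots p(a_n),\tag{3}$$
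where the term $n=0$ is $\epsilon(a)$. Also $\epsilon\{a,b\}=0$.

If $D$ is a derivation of the product, then $D(a_1)\gamma(a_2)$ depends only on $pa$. Call it $c_D(pa)$, so that $Da=c_D(pa_1)\,a_2$. The dressing action [15] is defined by
$$x\cdot b=\{a_1,b\}\gamma(a_2),\qquad pa=x .$$

Let $D\in\operatorname{Der}O$. Expand both sides of $D\{a,b\}=\{Da,b\}+\{a,Db\}$ in terms of $c_D$. After cancelling the common terms we obtain
$$c_D([pa_1,pb_1])\,a_2b_2=\big(pa_1\cdot c_D(pb_1)-pb_1\cdot c_D(pa_1)\big)\,a_2b_2 .$$
Convolution with the antipode gives
$$c_D([x,y])=x\cdot c_D(y)-y\cdot c_D(x).$$
For $D=\{\,\cdot\,,b\}$ this says that the dressing action is an action. For general $D$ it says that $c_D$ is a cocycle. Put $M=U(\mathfrak f)$ and let $M^+$ be the kernel of its counit. The cocycle extends to an $\mathfrak f$-linear map
$$f_D:M^+\to O,\qquad f_D(mx)=m\cdot c_D(x).$$

*The quantum algebra.* We recall the construction of [13]. A *dimodule* is an $\mathfrak f$-module with a Lie coaction $\rho(v)=v_{-1}\otimes v_0$ such that
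$$\rho(xv)=[x,v_{-1}]\otimes v_0+v_{-1}\otimes xv_0+x'\otimes x''v.\tag{4}$$
The module $M$ is a dimodule with $\rho(1)=0$, and $M^+$ is a subdimodule. So is $O$, with the dressing action and $\rho(b)=pb_1\otimes b_2$. Indeed, for $pa=x$,
$$\Delta(x\cdot b)=x\cdot b_1\otimes b_2+a_1\gamma(a_3)b_1\otimes (pa_2\cdot b_2),$$
and applying $p\otimes1$ gives (4).

On a product of dimodules put $\Omega(v\otimes w)=v_0\otimes v_{-1}w+w_{-1}v\otimes w_0$. The tensor products of $M$, $M^+$ and $O$ form a braided category, with associativity $\Phi(\Omega_{12},\Omega_{23})$ and braiding $\beta=\text{flip}\circ e^{\Omega/2}$. We omit parentheses, as coherence allows.

These series converge. Give $\mathfrak m$ weight $-1$, give $S^j(\mathfrak f)\subset O$ weight $j$, and give the generators of $M$ weight $0$. Actions preserve the resulting increasing filtration and coactions lower it. Hence the series are finite on each vector modulo $\mathfrak m^n$. All constructions below are made modulo $\mathfrak m^n$ and then passed to the limit.

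Let $F(X)=X/\mathfrak fX$, so that $F(M\otimes Z)\cong Z$. The projections
$$\nu:F(X\otimes Y)\to F(X)\otimes F(Y)$$
annihilate $F(\Omega)$. They are therefore coassociative and turn $\beta^{\pm1}$ into the flip. The map
$$\tau=\nu\circ F(1\otimes\Delta\otimes1):F(X\otimes M\otimes Y)\to F(X\otimes M)\otimes F(M\otimes Y)$$
is bijective, because it is so for $\Omega=0$ and the corrections lower the filtration.

By Theorems 1 and 2 of [13], $Q(\mathfrak f)$ is the module $H=F(M\otimes M)$ with product $F(1\otimes\epsilon\otimes1)\,\tau^{-1}$. It is identified with $U(\mathfrak f)$ by $[m\otimes m']\mapsto\gamma_0(m)m'$, where $\gamma_0$ is the usual antipode.

The same formula makes $F(M\otimes Z)$ a left $H$-module, naturally in $Z$. By coassociativity of $\nu$, the map $F(M\otimes Z\otimes X)\to F(M\otimes Z)\otimes F(X)$ is left $H$-linear. The mirror statements hold for the right action on $F(Z\otimes M)$.

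Now put $G(Z)=F(M\otimes Z\otimes M)$, with both actions. Then $\tau$ identifies $G(M)$ with the bimodule $H\otimes H$. By the definition of the product,
$$G(M^+)=\ker(H\otimes H\to H).\tag{5}$$
This bimodule receives the universal derivation $a\mapsto a\otimes1-1\otimes a$. To produce a derivation of $H$, it is enough to produce a bimodule map $G(M^+)\to H$. We do so in two steps.

*First step.* Let $Y$ be $M$ or $M^+$. We claim that every $\mathfrak f$-linear map $f:Y\to O$ has a unique lift to a dimodule map $\hat f:Y\to O\otimes O$ with $(1\otimes\epsilon)\hat f=f$.

A Lie coaction that vanishes modulo $\mathfrak m$ exponentiates to a left $O$-comodule structure $y\mapsto y_{(-1)}\otimes y_{(0)}$. The Lie coaction on $O$ exponentiates to $\Delta$. The comodule $O\otimes O$ is cofree: any linear map $f$ from a comodule to $O$ has a unique comodule lift, namely
$$\hat f(y)=b_2\otimes\gamma(b_1)\,y_{(-1)},\qquad b=f(y_{(0)}).\tag{6}$$

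It remains to see that $\hat f$ is $\mathfrak f$-linear. By (4), the defect $x\otimes y\mapsto\hat f(xy)-x\hat f(y)$ is a comodule map on $\mathfrak f\otimes Y$, where $\mathfrak f$ has coaction $\delta$. Its composite with $1\otimes\epsilon$ vanishes, because $f$ is $\mathfrak f$-linear and $\epsilon(x\cdot b)=0$. By uniqueness of lifts the defect is zero.

*Second step.* The counit defines a functional on $F(O)$. Define
$$L^+:G(Z\otimes O)\to G(Z)$$
by moving $O$ past the last $M$ with $\beta_{O,M}$, and then applying $\nu$ and $\epsilon$. This map is left $H$-linear, by the properties listed above.

We could instead move $O$ to the far left with $\beta_{O,M\otimes Z}^{-1}$, and then apply $\nu$ and $\epsilon$. This gives a right $H$-linear map. The two braids differ by $\beta_{O,M\otimes Z\otimes M}$, which $\nu$ turns into the flip. The two maps are therefore equal, and $L^+$ is a bimodule map.

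The reversed braiding $\beta^{-1}_{Y,X}$ gives a second bimodule map $L^-$ in the same way. The use of the two crossings is suggested by the half-braiding described in [13]. We obtain a bimodule map
$$\Lambda=L^+L^-:G(O\otimes O)\to H .$$

*Proof of the Proposition.* Using (5), define
$$\kappa(D)\,a=\Lambda\,G(\hat f_D)\,(a\otimes1-1\otimes a).$$
This is a derivation of $H$. It is composed of universal maps and one occurrence of $D$. Hence $\kappa$ is an $R$-linear chain map. For the same reason, if a morphism of Lie bialgebras intertwines $D$ with $D'$, it intertwines $\kappa(D)$ with $\kappa(D')$.

For $b\in O$, let $f_b:M\to O$ be $m\mapsto m\cdot b$, and put $K(b)=\Lambda G(\hat f_b)(1\otimes1)$. The bimodule map $\Lambda G(\hat f_b)$ sends $a\otimes a'$ to $aK(b)a'$. For $D=\{b,\cdot\,\}$ we have $f_D=-f_b|_{M^+}$, and so
$$\kappa(\{b,\cdot\,\})=[K(b),\,\cdot\,].\tag{7}$$

We compute $K$ when $\delta=0$. Its restriction to $S^n(\mathfrak f)$ is then universal in the bracket alone. It is thus given by a symmetric multilinear element of the free associative algebra on $n$ letters, which must be a multiple of symmetrization.

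The multiple can be read off for abelian $\mathfrak f$, where all the operators $\Omega$ commute and $\Phi$ acts trivially. Regard elements of the two copies of $O$ as polynomials in $\xi'$ and $\xi''$, and elements of the last $M$ as polynomials in $\eta$. By (6), $\hat f_b(1)=b(\xi'-\xi'')$, while $\Omega_{O,M}=\eta\cdot\partial_\xi$. So $L^-$ substitutes $\xi''=-\eta/2$ and $L^+$ substitutes $\xi'=\eta/2$. The result is $b(\eta)$. Hence $K$ is symmetrization whenever $\delta=0$.

Still with $\delta=0$, take $v\in\mathfrak f$. Then $\tau[1\otimes v\otimes1]=v\otimes1-1\otimes v$. Moreover (6) gives $\hat f_D(v)=\hat f_b(1)$ with $b=Dv$. Therefore $\kappa(D)v=K(Dv)$, which proves (1).

To prove (2), form the semidirect product of $\mathfrak f$ with the free Lie algebra on one element $e$, with $[e,x]=\theta x$ and $\delta e=0$. This is a Lie bialgebra containing $\mathfrak f$. By naturality we may therefore assume that $\theta=\operatorname{ad}e$ with $\delta e=0$. Naturality with respect to the subalgebra generated by $e$ shows that $e$ is primitive in $O$ and that $K(e)=e$.

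The difference $E=\theta_O-\{e,\cdot\,\}$ is a coderivation with $\epsilon E=0$ and $pE=0$. The last identity in (3) gives $E=0$. By (7), $\kappa(\theta_O)$ is then the commutator with $e$ in $H$.

Since $\delta e=0$, right multiplication by $e$ is a dimodule endomorphism $r$ of $M$. The map $F(1\otimes r)$ is left $H$-linear and sends $1$ to $e$, so it is right multiplication by $e$ in $H$. On $U(\mathfrak f)$ it is also the undeformed right multiplication by $e$. Likewise $-F(r\otimes1)$ is both the deformed and the undeformed left multiplication by $e$. The commutator with $e$ is thus undeformed, and equals $\theta_Q$. ∎

## DEFORMING MAPS

From now on $A$ stands for either $Q$ or $O$. The word "algebra" means associative algebra in the first case and Poisson algebra in the second. We call $A(\mathfrak g)$ *trivial* if it is isomorphic to the constant deformation by a map that is the identity modulo $h$. Statement 1) says that $Q(\mathfrak g)$ is trivial exactly when $O(\mathfrak g)$ is.

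*Connections.* Take $R=k[[s,u]]$, and let $\mathfrak g_R$ be obtained from $\mathfrak g$ by the substitution $h=su$. Let $f:B\to B'$ be a morphism of $R$-algebras. A *connection along $f$* is a $k$-linear map $\nabla:B\to B'$ of degree zero that obeys the Leibniz rule along $f$ for each operation, and satisfies
$$\nabla(rb)=(\partial_sr)f(b)+r\nabla b\qquad(r\in R).$$
For $f=\mathrm{id}$ we speak of a connection on $B$.

**Lemma 1.** *$A(\mathfrak g)$ is trivial if and only if $A(\mathfrak g_R)$ has a connection.*

*Proof.* A trivial algebra has the connection $\partial_s$ in a trivialization. Conversely, $\partial_s+X$ is a connection exactly when each operation $m=m(su)$ satisfies
$$u\,m'(su)=m(X\otimes1)+m(1\otimes X)-Xm .$$
The left side contains only monomials $s^nu^{n+1}$. Keeping only these monomials in $X$ gives a solution of the form $uY(su)$. Then $\partial_h+Y(h)$ obeys the Leibniz rule on $A(\mathfrak g)$.

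In characteristic zero, every element of $A(\mathfrak g)/hA(\mathfrak g)$ has a unique lift annihilated by $\partial_h+Y$. Products and brackets of such lifts are again such lifts. The lifting therefore extends to a trivialization. ∎

*Two resolutions.* We use the Lie bialgebra structure on the Harrison complex, due to Tamarkin (see [16]), together with its transpose.

For a dg Lie bialgebra $\mathfrak a$, the algebra $S^+(\mathfrak a[-1])$ is a dg Gerstenhaber algebra. Its Schouten bracket extends the bracket of $\mathfrak a$, and its differential extends $d$ and $\delta$. By transposition,
$$V=S^+(\mathfrak a[1])[-1]$$
carries a Lie cobracket, the Chevalley–Eilenberg differential, and a shifted cocommutative coproduct. Let $L(\mathfrak a)$ be the free Lie algebra on $V$ with Quillen's differential $d_1+d_2$. Here $d_1$ comes from the differential of $V$, and $d_2$ from its coproduct.

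Extend the cobracket of $V$ to $L(\mathfrak a)$ as a 1-cocycle. The failure of the co-Jacobi identity is again a 1-cocycle, and so is the failure of $d_1$ or $d_2$ to be a coderivation. It suffices to check each on $V$. There they are the transposes of three identities for the Schouten bracket: the Jacobi identity, compatibility with the differential, and the Leibniz rule. So $L(\mathfrak a)$ is a dg Lie bialgebra. *Its bracket depends only on the module $\mathfrak a$, and its cobracket depends only on the cobracket of $\mathfrak a$, linearly.*

The projection $V\to\mathfrak a$ preserves cobrackets, so the counit $L(\mathfrak a)\to\mathfrak a$ is a morphism of dg Lie bialgebras. It is a quasi-isomorphism modulo $\mathfrak m$. To see this, filter by the number of letters from $\mathfrak a$. For two or more letters the $d_2$-complex is acyclic, by the Koszul duality of Lie and commutative algebras [17].

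Transposing the whole construction gives a dg Lie bialgebra $C(\mathfrak a)$, the Harrison complex of $S^+(\mathfrak a[-1])$. As a Lie coalgebra it is cofree conilpotent, so *its cobracket depends only on the module $\mathfrak a$.* The transpose of the counit is a morphism $\mathfrak a\to C(\mathfrak a)$ given by iterated cobrackets. If $\delta\equiv0$ modulo $\mathfrak m$, this morphism converges, and it is a quasi-isomorphism modulo $\mathfrak m$ by the same Koszul duality.

Apply this to $\mathfrak a=(g[[s,u]],\mu_{su},s\delta_{su})$, and then multiply the cobrackets of both $\mathfrak a$ and $C(\mathfrak a)$ by $u$. The first becomes $\mathfrak g_R$; call the second $\mathfrak c$. We obtain morphisms
$$\mathfrak g_R\ \longleftarrow\ \mathfrak f_1=L(\mathfrak g_R)\ \longrightarrow\ \mathfrak f_2=L(\mathfrak c).$$
All cobrackets here vanish modulo $\mathfrak m$, and both arrows are quasi-isomorphisms modulo $\mathfrak m$.

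The purpose of the construction is that *the bracket and cobracket of $\mathfrak f_2$ do not depend on $s$.* Only its differential does. Consequently
$$\theta=\partial d/\partial s$$
is a biderivation of $\mathfrak f_2$ of degree one.

**Lemma 2.** *$A(\mathfrak g_R)$ has a connection if and only if $\theta_A$ is exact in $\operatorname{Der}A(\mathfrak f_2)$.*

*Proof.* Put $A_0=A(\mathfrak g_R)$, $A_1=A(\mathfrak f_1)$ and $A_2=A(\mathfrak f_2)$. The symmetric algebra preserves quasi-isomorphisms in characteristic zero. So $\varpi:A_1\to A_0$ and $j:A_1\to A_2$ are quasi-isomorphisms modulo $\mathfrak m$.

For $i=1,2$, the algebra $A_i$ is the completed free algebra on the generators $V_i$ of $\mathfrak f_i$. This holds modulo $\mathfrak m$, and hence holds by (N). For any dg morphism $f:A_i\to B$, it follows that the derivations along $f$ are
$$\operatorname{Der}(A_i,B)=\operatorname{Hom}_R(V_i,B),$$
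and that connections along $f$ exist.

For such a connection, $d\nabla-\nabla d$ is a closed $R$-linear derivation. Its class $o(f)\in H^1\operatorname{Der}(A_i,B)$ does not depend on $\nabla$. The class vanishes exactly when some connection along $f$ commutes with $d$.

Composition with $\varpi$ and $j$ gives chain maps
$$\operatorname{Der}(A_1,A_0)\leftarrow\operatorname{Der}(A_1,A_1)\to\operatorname{Der}(A_1,A_2)\leftarrow\operatorname{Der}(A_2,A_2).\tag{8}$$
They match the classes $o(\varpi)$, $o(\mathrm{id})$, $o(j)$ and $o(\mathrm{id})$.

We claim that all three maps are quasi-isomorphisms. By (N) it suffices to work modulo $\mathfrak m$, which we denote by a bar. With $U_i=U(\bar{\mathfrak f}_i)$ and $\bar B$ regarded as an adjoint module,
$$\overline{\operatorname{Der}(A_i,B)}=\operatorname{Hom}_{U_i}(U_i^+,\bar B).$$
The dg module $U_i^+=U_i\otimes\bar V_i$ is semifree: filter $\bar V_i$ by the number of letters, placing first, at each step, the cycles of the internal differential.

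Homomorphisms from a semifree module preserve quasi-isomorphisms. This settles the first two maps in (8). For the third, note that
$$U_2\otimes_{U_1}U_1^+\to U_2^+$$
is a quasi-isomorphism, since both modules receive one from $U_1^+$. Both modules are semifree, so it is a homotopy equivalence. Applying $\operatorname{Hom}_{U_2}(-,\bar A_2)$ proves the claim.

Thus the four classes vanish together. Consider the two ends.

On $A_2$ the operations are independent of $s$, so $\partial_s$ is a connection, and $d\partial_s-\partial_sd=-\theta_A$. The last class is therefore $-[\theta_A]$.

If $A_0$ has a connection $\nabla$, then $\nabla\varpi$ commutes with $d$, and $o(\varpi)=0$. Conversely, $A_1$ lies in degrees $\le0$, so $A_0=A_1^0/dA_1^{-1}$ by (N). A connection along $\varpi$ that commutes with $d$ annihilates $dA_1^{-1}$, and descends to a connection on $A_0$. ∎

*Proof of 1).* Apply the Proposition to $\mathfrak f_2$. As modules, both complexes of derivations are $\operatorname{Hom}_R(V_2,S(\mathfrak f_2))$. By (1), $\kappa$ is the identity modulo $\mathfrak m$, so it is an isomorphism of complexes. By (2), it takes $\theta_O$ to $\theta_Q$. One of these is therefore exact if and only if the other is. Lemmas 1 and 2 complete the proof. ∎

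*Proof of 2).* Write the bracket of $G^*$ in exponential coordinates as $\pi=\pi_1+\pi_2+\cdots$, where $\pi_n$ is homogeneous of degree $n$. The term $\pi_n$ contains one bracket and $n-1$ cobrackets, and $\pi_1=\mu$. The bracket of $O(\mathfrak g)$ is accordingly
$$\sum_nh^{n-1}\pi_n(\mu_h,\delta_h).\tag{9}$$

Assume (c), and let $x\mapsto x+\varphi_2(x)+\varphi_3(x)+\cdots$ be linearizing coordinates, with $\varphi_n(x)\in S^n(g)$. Then
$$x\mapsto x+h\varphi_2(x)+h^2\varphi_3(x)+\cdots$$
trivializes $O(g[[h]],\mu,h\delta)$, and 1) gives (b). Clearly (b) implies (a).

Assume (a), and write the quantization as $Q(\mathfrak g)$. By 1) there is a trivialization $\varphi$ of $O(\mathfrak g)$. The functional $\epsilon\varphi$ vanishes on $[g,g]$, so we may subtract it from $\varphi|_g$. The elements $\varphi(x)$ then form a system of formal coordinates, centred at the identity, in which (9) is linear.

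The linear part of $\varphi$ identifies $\mu_h$ with $\mu$, so we may assume $\mu_h=\mu$. After dilating the coordinates by $h$, we find that
$$\pi(h)=\sum_n\pi_n(\mu,\delta_h)$$
is linearizable over $k((h))$, by a transformation tangent to the identity. We must remove the denominators.

Suppose that a change of coordinates over $k[[h]]$ has brought $\pi(h)$ to the form $\pi_1+\sigma_n+\cdots$, with $n\ge2$. Let $\psi=\mathrm{id}+X_m+\cdots$ linearize it over $k((h))$.

If $m<n$, comparison in degree $m$ shows that the vector field $X_m$ preserves $\pi_1$. Composing $\psi$ with the flow of $-X_m$ then increases $m$. So we may assume $m\ge n$, and comparison in degree $n$ shows that $\sigma_n$ is a coboundary of $g$ with values in $S^n(g)\otimes k((h))$.

The coboundary operator is defined over $k$, between finite dimensional spaces. Hence $\sigma_n$ is already a coboundary over $k[[h]]$, and a change of coordinates over $k[[h]]$ beginning in degree $n$ removes it. By induction $\pi(h)$ is linearizable over $k[[h]]$. Setting $h=0$ gives (c). ∎

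*Proof of 3).* Let $\varphi$ be a deforming map for $U$, with $g$ finite dimensional and $k=\mathbb R$ or $\mathbb C$. The elements $\varphi(x)$, $x\in g$, close the Lie algebra $g$, and so do their iterated coproducts. Their commutators define an action of $g$ by derivations on each tensor power of $U$.

Modulo $h^n$ this module is an iterated extension of locally finite modules. It is therefore locally finite, because $U(g)$ is noetherian. So the action integrates to an action of the simply connected Lie group by automorphisms, as required in [2].

If $\Delta_0$ is the usual coproduct of $U(g)$, then
$$\Delta^s=(\varphi\otimes\varphi)\,\Delta_0\,\varphi^{-1}\tag{10}$$
is a symmetric and coassociative algebra homomorphism. Its iterates give the observables of any number of identical components.

To test condition (c), integrate the group cocycle of $G^*$ along one-parameter subgroups. This gives the standard formula
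$$\pi(\xi)=f(\operatorname{ad}_\xi\otimes1,\,1\otimes\operatorname{ad}_\xi)\,\mu^*(\xi),\qquad f(a,b)=\frac{e^{a+b}-1}{a+b}\,\frac a{e^a-1}\,\frac b{e^b-1},$$
for $\xi\in g^*$. Since $f=1+ab/12+\cdots$, we have $\pi_2=0$ and
$$\pi_3(x,y)=\tfrac1{12}\,x'y'\,[x'',y'']\in S^3(g).$$
Moreover $f-1$ is divisible by $ab$, so $\pi$ is linear as soon as $\pi_3=0$.

The canonical quantization therefore has a deforming map whenever $\dim\delta(g)\le1$, or whenever $\delta(g)\subset\Lambda^2\mathfrak s$ for an abelian subalgebra $\mathfrak s$. No $r$-matrix is needed. For coboundary $g$, the linearization of [9] together with 2) gives a deforming map with $g$ itself undeformed.

For a negative example take the Lie bialgebra underlying the example of [7]. It has basis $x,y,z,v,w$, and its nonzero operations are
$$[v,w]=z,\qquad \delta x=z\otimes v-v\otimes z,\qquad \delta y=z\otimes w-w\otimes z.$$
The dual algebra is two-step nilpotent, so $\pi=\pi_1+\pi_3$. The nonzero brackets are
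$$\{v,w\}=z,\qquad \{x,y\}=z^3/12 .$$
The generic rank is four, while that of $\pi_1$ is two. Thus $\pi$ is not linearizable, and by 2) no quantization of this Lie bialgebra has a deforming map. ∎

## PHONONS

We return to the example of [2]. For lattice spacing $a$, the algebra $E_q(1,1)$ has hermitian generators with
$$[\mathcal B,\mathcal P]=i\mathcal E,\qquad[\mathcal B,\mathcal E]=\frac ia\sin(a\mathcal P),\qquad[\mathcal E,\mathcal P]=0 .$$
Its Casimir is
$$\mathcal C=\mathcal E^2-\sigma(\mathcal P)^2,\qquad \sigma(\mathcal P)=\frac2a\sin\frac{a\mathcal P}2 .$$

In [2] two phonons are described by symmetrizing the coproduct. With $c_j=\cos(a\mathcal P_j/2)$, the operators are
$$\mathcal P^s=\mathcal P_1+\mathcal P_2,\qquad\mathcal E^s=c_2\mathcal E_1+c_1\mathcal E_2,\qquad\mathcal B^s=c_2\mathcal B_1+c_1\mathcal B_2 .$$
A direct computation gives
$$[\mathcal B^s,\mathcal E^s]-\frac ia\sin(a\mathcal P^s)=\frac{ia}2\,\sin\frac{a\mathcal P^s}2\;\big(\sigma(\mathcal P_1)\sigma(\mathcal P_2)-\mathcal E_1\mathcal E_2\big).$$
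The right side vanishes on the acoustic branch $\mathcal E_j=\sigma(\mathcal P_j)$, which is the case considered there. It does not vanish identically. In particular the algebra fails to close for a chain with an on-site restoring force, where $\mathcal C>0$.

Formula (10) removes this restriction. To keep the momentum additive we need a deforming map that leaves $\mathcal P$ unchanged, whereas the map of [2] leaves $\mathcal E$ unchanged. We use the freedom to insert a function of the Casimir, familiar from the $\kappa$-Poincaré algebra [18]. Put
$$\Psi(z)=\frac4{a^2}\arcsin^2\frac{a\sqrt z}2=z+\frac{a^2z^2}{12}+\cdots,\qquad N=\left(\frac{\Psi(\sigma^2)-\Psi(\sigma^2-\mathcal E^2)}{\mathcal E^2}\right)^{1/2},$$
where $\sigma=\sigma(\mathcal P)$. Then $N=1+O(a^2)$ is a series in $a^2$ whose coefficients are real polynomials in $\mathcal E$ and $\mathcal P$. Define
$$\tilde{\mathcal E}=N\mathcal E,\qquad\tilde{\mathcal B}=\tfrac12(N\mathcal B+\mathcal BN).$$

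On the commutative domain $\mathbb C[\mathcal E,\mathcal P][[a]]$, the commutator with $\tilde{\mathcal B}$ is the derivation $N[\mathcal B,\cdot\,]$. Hence $[\tilde{\mathcal B},\mathcal P]=i\tilde{\mathcal E}$.

Since $\Psi(\sigma^2)=\mathcal P^2$, we have $\tilde{\mathcal E}^2=\mathcal P^2-\Psi(-\mathcal C)$. Commuting this identity with $\tilde{\mathcal B}$ gives
$$2\tilde{\mathcal E}\,[\tilde{\mathcal B},\tilde{\mathcal E}]=2i\mathcal P\tilde{\mathcal E},$$
and therefore $[\tilde{\mathcal B},\tilde{\mathcal E}]=i\mathcal P$. So $\mathcal P$, $\tilde{\mathcal E}$ and $\tilde{\mathcal B}$ are hermitian generators of the undeformed Poincaré algebra, and they define a deforming map.

For $n$ phonons, add these three generators over the components and apply the inverse map. The resulting operators are hermitian and symmetric, they close $E_q(1,1)$ identically, and their composition is associative. The total momentum is $\sum_j\mathcal P_j$. This proves 4).

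On the acoustic branch $\tilde{\mathcal E}_j=\mathcal P_j$, so the composite operator $\mathcal E$ equals $\sigma(\sum_j\mathcal P_j)$, in agreement with [2]. The function $N$ is not periodic in $\mathcal P$. The construction is thus an expansion around the continuum limit, and it says nothing about Umklapp processes.

To conclude, the existence of a deforming map for any quantum algebra is decided by a change of commuting coordinates on the dual group. We have not shown that $Q(\mathfrak g)$ is a Kontsevich star product, so the question raised in [12] is not settled here. What we have proved is the consequence of a positive answer that is needed to apply Lie groups to quantum algebras.
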